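\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sc}{\mathscr S}
\newcommand{\p}{\partial}
\DeclareMathOperator{\rot}{rot}

\begin{document}
\title[Shock formation above $H^2$ for compressible MHD]{Shock formation and ill-posedness above $H^2$\\ for 3D ideal compressible MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An, Chen and Yin proved that shock formation makes three dimensional ideal compressible magnetohydrodynamics (MHD) ill-posed in $H^2$. For quasilinear wave equations this exponent is sharp. We show that for MHD it is not. Let $s<\frac{1+\sqrt{57}}4=2.137\ldots$. Every smooth non-vacuum datum has a smooth perturbation, arbitrarily small in $H^s$, whose solution forms a shock in an arbitrarily short time. The $H^1$ norm is infinite at that time. We assume no symmetry and no condition on the magnetic field. The shock forms in a slow magnetosonic wave confined to a thin entropy filament.
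\end{abstract}
\maketitle

\section{Introduction}

Ideal compressible MHD models a perfectly conducting gas, such as the solar wind. It carries fast and slow magnetosonic waves, Alfv\'en waves and entropy waves. The system is symmetrizable hyperbolic, so in three dimensions it is locally well-posed in $H^s$ for $s>\frac52$ \cite{Majda}. Below this exponent one may ask whether a small $H^s$ norm still prevents a smooth flow from forming a shock at once.

For quasilinear wave equations the answer changes at $s=2$. Lindblad \cite{Lindblad} constructed counterexamples in $H^2$, and Smith--Tataru \cite{ST} proved well-posedness for $s>2$. Well-posedness for $s>2$ also holds for compressible fluids whose vorticity and entropy have additional regularity \cite{DLMS,Wang}. An--Chen--Yin \cite{ACY} carried Lindblad's mechanism over to MHD. Near a constant state with a weak magnetic field, they found smooth data that tend to this state in $H^2$ and form shocks, with blow-up of the $H^1$ norm. Their shock belongs to the fast wave, and the solution is planar around it. To our knowledge, no shock formation from data small in $H^s$ with $s>2$ was known for this system. In this paper we obtain it by using the slow wave.

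\subsection{Main theorems}
After absorbing physical constants, the equations are
\begin{equation}\label{MHD}
\begin{cases}
\p_t\varrho+\nabla\cdot(\varrho u)=0,\\
\varrho(\p_t+u\cdot\nabla)u+\nabla p+B\times\rot B=0,\\
\p_tB-\rot(u\times B)=0,\qquad \nabla\cdot B=0,\\
(\p_t+u\cdot\nabla)S=0,
\end{cases}
\qquad p=e^S\varrho^\gamma,\quad\gamma>1 .
\end{equation}
Our unknown is $U=(p,u,B,S)$. Using $\varrho$ in place of $p$ does not affect the statements. A datum is \emph{admissible} if it differs from a constant by an element of $H^\infty(\R^3)$, $\inf p>0$ and $\nabla\cdot B=0$. Set
\[
s_*=\frac{1+\sqrt{57}}4,\qquad\text{the positive root of }2s^2-s-7 .
\]

\begin{thm}[{\bf Ill-posedness by shock formation}]\label{main}
Let $s<s_*$, let $U_0$ be admissible, and let $x_0\in\R^3$ and $\varepsilon>0$. There is an admissible datum $\tilde U_0$ with
\[
\tilde U_0-U_0\in C_c^\infty(\{|x-x_0|<\varepsilon\}),\qquad \|\tilde U_0-U_0\|_{H^s(\R^3)}<\varepsilon,
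\]
whose solution $U$ has the following properties, for some $T^*\in(0,\varepsilon)$ and $x^*\in\R^3$.
\begin{itemize}
\item[i)] $U$ is bounded and continuous on $[0,T^*]\times\R^3$, and smooth there except at $(T^*,x^*)$.
\item[ii)] $\|\nabla U(t)\|_{L^\infty}\asymp(T^*-t)^{-1}$ as $t\uparrow T^*$.
\item[iii)] For every neighborhood $\mathcal O$ of $x^*$,
\[
\|\nabla\varrho(T^*)\|_{L^2(\mathcal O)}=\|\nabla u(T^*)\|_{L^2(\mathcal O)}=\|\nabla B(T^*)\|_{L^2(\mathcal O)}=\infty .
\]
\end{itemize}
\end{thm}

\begin{remark}
Taking $s=2$ and $U_0$ constant gives the $H^2$ ill-posedness of \cite{ACY}, with $T^*\to0$ and for a background field of any strength. In general, the theorem says that data of arbitrarily short lifespan are $H^s$-dense among admissible data. The perturbations are special, and we do not claim that their blow-up is stable.
\end{remark}

\begin{remark}
We do not know whether Theorem \ref{main} holds for $s_*\le s\le\frac52$. The exponent $s_*$ has a heuristic interpretation. The restriction of an $H^s$ function to a line has $s-1$ derivatives. For coefficients with $\sigma$ derivatives, the $L^2_tL^\infty_x$ Strichartz estimate for the wave equation loses $\frac{2-\sigma}{2(2+\sigma)}$ derivatives \cite{Tataru}. Adding this loss to $2$, with $\sigma=s-1$, gives the equation $2s^2-s-7=0$. We prove no well-posedness result above $s_*$.
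\end{remark}

At zero magnetic field a weaker form of ill-posedness reaches the classical threshold. This is a direct consequence of a theorem of Luo \cite{Luo} and the incompressible limit.

\begin{prop}[{\bf Norm inflation at zero field}]\label{zero}
Let $\frac32<s<\frac52$, $\varepsilon>0$ and $\bar U=(\bar p,0,0,\bar S)$ with $\bar p>0$. There is an admissible datum with $\|U_0-\bar U\|_{H^s}\le\varepsilon$ whose solution is smooth up to a time $t^*\le\varepsilon$ and satisfies $\|u(t^*)\|_{\dot H^s}\ge1/\varepsilon$.
\end{prop}

\subsection{Difficulties and strategies}
This subsection is heuristic.

$\bullet$ {\bf Diffraction.} A pulse of wavelength and amplitude $\eta$ breaks in unit time. If its cross-section has diameter $w$, its $H^s$ norm is about $\eta^{3/2-s}w$. A free pulse spreads at the rate $\eta/w^2$. This forces $w\gtrsim\sqrt\eta$ and explains the exponent $2$. However, entropy variations at constant pressure are static solutions, and they act as a refractive index. A filament in which rays oscillate with frequency $\Omega$ can hold a pulse with $w^2\approx\eta/\Omega$, and its own norm is $\Omega^2w^{3-s}$. Both norms can be made small exactly when $s<s_*$. Such waveguides go back to the linear counterexamples of Smith--Sogge \cite{SS} and Smith--Tataru \cite{ST2}.

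$\bullet$ {\bf Caustics.} In an ordinary guide the rays focus repeatedly, and the resulting phase shifts disrupt the steepening. The slowness surface of the slow wave has saddle points. There we can use a twisted wavefront $z+\Omega y_1y_2=t$, whose rays rotate about the axis and never focus. The diffraction term is still large, but it is a commutator with this rotation and can be conjugated away.

$\bullet$ {\bf No planar reduction.} The pulse is much thinner than its domain of dependence, and faster waves overtake it. We therefore prescribe the singularity and solve backward in time, as in \cite{Merle}. The nonlinearity also creates a mean field that escapes from the guide. We control it by local smoothing in the sense of Kato \cite{Kato}.

\subsection{Main steps in the proof}
Section \ref{s2} fixes the slow wave and the guide. Section \ref{s3} introduces coordinates in which the shock is smooth, and estimates the mean field. Section \ref{s4} constructs a solution up to errors $O(\eta^\infty)$. Section \ref{s5} makes the errors vanish to infinite order at the blow-up time and then removes them. Section \ref{s6} deduces Theorem \ref{main} and Proposition \ref{zero}.

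\subsection{Other related works}
Resolving a singularity by a degenerate change of variables is Alinhac's idea \cite{Alinhac}. Our expansion is a form of weakly nonlinear geometric optics \cite{HK,Gues}. For stable shock formation see \cite{Chr}, and for the fastest wave of a multi-speed system see \cite{Speck}. Two dimensional MHD is treated in \cite{ACY2}.

Incompressible MHD behaves differently. With a nonzero constant initial field, solutions exist and are unique for $s>2$, by Zhang \cite{Zhang} and Giardi \cite{Giardi}. For ill-posedness of incompressible flows see \cite{BL,Luo,WYY}, and for blow-up in incompressible MHD see \cite{DY}.

\section{Slow waves and the waveguide}\label{s2}

Replace the continuity equation by $(\p_t+u\cdot\nabla)p+\gamma p\nabla\cdot u=0$, and write the evolution equations as
\begin{equation}\label{sys}
\p_tU+\sum_j\mathsf A_j(U)\p_{x_j}U=0,\qquad \mathsf A(U,\xi)=\sum_j\xi_j\mathsf A_j(U).
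\end{equation}
The induction equation is kept in the form $\p_tB^i+\sum_j\p_{x_j}(B^iu^j-u^iB^j)=0$, which is valid in all linear coordinates.

Until Section \ref{s6} we fix a constant state $\bar U=(\bar p,0,\bar B,\bar S)$ with $\bar B\ne0$. Put $A_j=\mathsf A_j(\bar U)$ and $A(\xi)=\mathsf A(\bar U,\xi)$. These matrices are symmetric for the inner product with quadratic form $p^2/(\gamma\bar p)+\bar\varrho|u|^2+|B|^2+S^2$. Let $\Pi_u$ be the projection onto the velocity components.

\begin{lem}\label{slow}
There are linear coordinates $x=(y_1,y_2,z)$, with dual variables $\xi=(\kappa_1,\kappa_2,k)$, such that the following holds.
\begin{itemize}
\item[i)] For $\xi$ near $(0,0,1)$, the matrix $A(\xi)$ has six simple nonzero eigenvalues, and $\Pi_u$ vanishes on its kernel. Two of the eigenvalues are $\pm\lambda$, where
\[
\lambda(\kappa,1)=1+\tfrac12(\kappa_1^2-\kappa_2^2)+O(|\kappa|^3).
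\]
The other four have nonzero $\kappa$-gradient at $(0,0,1)$.
\item[ii)] Let $A_3r=r$ and $|r|=1$. The $p$, $u$ and $B$ components of $r$ are nonzero, its $S$ component is zero, $|\Pi_ur|^2=\frac12$, and
$\Gamma:=\langle r,(r\cdot\p_U)\mathsf A_3(\bar U)\,r\rangle\neq0$.
\end{itemize}
\end{lem}

\begin{proof}
Start in Euclidean coordinates, and split $\xi=(\xi_\perp,\xi_\parallel)$ relative to $\bar B$. Put $c^2=\gamma\bar p/\bar\varrho$ and $c_A^2=|\bar B|^2/\bar\varrho$. The eigenvalues of $A(\xi)$ are $0$, $0$, $\pm c_A\xi_\parallel$ and the roots of
\[
\lambda^4-(c^2+c_A^2)|\xi|^2\lambda^2+c^2c_A^2\xi_\parallel^2|\xi|^2=0 .
\]
On the kernel we have $\xi\cdot u=0$ and $(\bar B\cdot\xi)u=0$. For $|\xi_\perp|\approx1$ and small $\xi_\parallel$ the slow root is
\[
\lambda=c_T\xi_\parallel+c_1\xi_\parallel^3|\xi_\perp|^{-2}+O(\xi_\parallel^5),\qquad c_T=\frac{cc_A}{\sqrt{c^2+c_A^2}},\quad c_1=\frac{c_T^3}{2(c^2+c_A^2)},
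\]
and this expansion may be differentiated. Fix $\xi_0$ with $|\xi_\perp|=1$ and $\xi_\parallel=\epsilon>0$ small. The nonzero eigenvalues are then simple. The Hessian of $\lambda$ in $\xi_\perp$ has the eigenvalues $6c_1\epsilon^3+O(\epsilon^5)$ and $-2c_1\epsilon^3+O(\epsilon^5)$. By homogeneity $\xi_0$ lies in the kernel of the full Hessian, which therefore has signature $(1,1)$ on every plane transversal to $\xi_0$.

The group velocity $v=\nabla\lambda(\xi_0)$ is nearly, but not exactly, parallel to $\bar B$. The Alfv\'en group velocities are parallel to $\bar B$, and the fast ones are nearly perpendicular to it. So none of these four is parallel to $v$. Rescale $\xi_0$ so that $\lambda(\xi_0)=1$. Take coordinates with $dz=\xi_0$ and $\p_z=v$, and normalize the Hessian by a linear change of $y$. This proves i).

Since $A(\xi)$ anticommutes with $I-2\Pi_u$, we have $|\Pi_ur|^2=\frac12$. Let $n=\xi_0/|\xi_0|$, let $c_s$ be the slow speed in this direction, and let $B_n$, $B_\tau$ be the normal and tangential parts of $B$. Along a slow simple wave $S$ and $B_n$ are constant, $d\varrho\ne0$, and
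\[
du_n=c_s\,d\varrho/\varrho,\qquad d|B_\tau|^2=2(c_s^2-c^2)\,d\varrho .
\]
Put $m=\varrho^2c_s^2$, $m_1=\varrho^2c^2$ and $m_2=\varrho B_n^2$. The dispersion relation reads $(m-m_1)(m-m_2)=m\varrho|B_\tau|^2$, and $m<\min(m_1,m_2)$. Dividing by $m$ and differentiating along the wave gives
\[
\Big(1-\frac{m_1m_2}{m^2}\Big)\varrho\frac{dm}{d\varrho}=(\gamma+1)m_1\Big(1-\frac{m_2}m\Big)+3(m-m_1).
\]
Hence $dm/d\varrho>0$. Thus $d(u_n+c_s)=\varrho^{-1}d(\varrho c_s)\neq0$, which means $\Gamma\ne0$.
\end{proof}

We use these coordinates from now on, also for the components of $u$ and $B$. Fix $2\le s<s_*$. By the definition of $s_*$ we can choose $\omega$ with
\[
2s-4<\omega<\frac{3-s}{1+s}.
\]
In particular $0<\omega<\frac13$. For a small fixed $\delta>0$ and $\eta\to0$, set
\[
\Omega=\eta^{-\omega},\qquad h=\eta^\delta,\qquad w=\Big(\frac{\eta}{h\Omega}\Big)^{1/2},\qquad \beta=\Omega w,\qquad L=\frac\eta{h^2}.
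\]
We take $\delta$ so small that
\begin{equation}\label{small}
\Omega\beta\le h^3,\qquad \beta^2w^{1-s}\to0,\qquad \eta^{1-s}wL^{1/2}\to0 .
\end{equation}
This is possible because at $\delta=0$ the three quantities are $\eta$ to the positive powers $\frac{1-3\omega}2$, $\frac{3-s-\omega(1+s)}2$ and $2-s+\frac\omega2$. We will often use
\[
\eta=h\beta w,\qquad h\beta^2=\eta\Omega,\qquad \beta w=hL,\qquad L\le w,\qquad \Omega L\le1 .
\]

Put $Y_j=y_j/w$ for $j=1,2$. Let $\chi(Y_1,Y_2)$ be a cutoff that equals $1$ on the disc of radius $\frac32$ and is supported in the disc of radius $2$. Define
\[
b=\beta^2(Y_1^2-Y_2^2)\chi,\qquad \psi=Y_1Y_2\chi,\qquad U_g=\big(\bar p,\,0,\,\bar B,\,\bar S+\gamma\log(1+b)\big).
\]
The \emph{guide} $U_g$ is a static solution with density $\bar\varrho/(1+b)$. It satisfies $\mathsf A_j(U_g)=(I+b\Pi_u)A_j$ and $|\nabla U_g|\lesssim\Omega\beta$. Let $T=\frac12$. Sections \ref{s3}--\ref{s5} prove the following.

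\begin{prop}\label{core}
There is $R$ such that, for all small $\eta$, \eqref{MHD} has a solution on $[-T,0]\times\R^3$ that equals $\bar U$ for $|x|\ge R$ and satisfies \textup{i)--iii)} of Theorem \ref{main} at the point $(t,x)=(0,0)$. Moreover, $\|U(-T)-\bar U\|_{H^s}\to0$ as $\eta\to0$.
\end{prop}

\section{The two-scale system}\label{s3}

Let $\ell=z-t+\beta w\psi$, $Y_3=\ell/L$ and $Z=\ell/\eta$. We look for
\[
U=U_g+\eta\,\Gamma^{-1}V(t,Y,Z),\qquad Y=(Y_1,Y_2,Y_3),
\]
with $V$ periodic in $Z$ of period $2\pi$. In Sections \ref{s3} and \ref{s4}, $\p_j$ means $\p/\p Y_j$. The physical derivatives $\eta\p_z$, $\eta\p_{y_j}$ and $\p_t$ act on $V$ as
\[
D=\p_Z+h^2\p_3,\qquad \beta E_j=\beta\big((\p_j\psi)D+h\p_j\big),\qquad \p_t-\eta^{-1}D .
\]
Thus \eqref{sys} follows from
\begin{equation}\label{two}
\p_tV+\eta^{-1}\mathcal LV+\mathcal N(V)=0,\qquad \mathcal L=(I+b\Pi_u)(A_3D+\beta A_1E_1+\beta A_2E_2)-D .
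\end{equation}
Here $\mathcal N$ contains the nonlinear terms and the term coming from $u\cdot\nabla S_g$. Its leading part is $\mathcal Q(V,\p_ZV)$, where
\[
\mathcal Q(V,V')=\Gamma^{-1}(V\cdot\p_U)\mathsf A_3(\bar U)V',\qquad \langle r,\mathcal Q(r,r)\rangle=1 .
\]
Every other term of $\mathcal N$ carries a factor $h^2$, $\beta$, $\eta$ or $\Omega\beta$, and contains at most one derivative of $V$. We may cut off the $\mathsf A_j$ outside a neighborhood of $\bar U$, so that $\mathcal N$ is always defined.

\subsection{Asymptotic series}
Let $\Sc$ be the space of families, indexed by $\eta$, of smooth functions of $(t,Y,\theta)\in[-T,0]\times\R^3\times\R/2\pi\mathbb Z$ such that every derivative $(L\p_t)^i\p_{Y,\theta}^\alpha f$ is bounded in $L^\infty_tL^2_{Y,\theta}$, uniformly in $\eta$. This is an algebra. A family is \emph{negligible} if it lies in $h^n\Sc$ for every $n$. A map $\mathcal F$ on $\Sc$ is \emph{tame} if
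\[
X-X'\in h^n\Sc\quad\Longrightarrow\quad \mathcal F(X)-\mathcal F(X')\in h^n\Sc\qquad(n\ge0).
\]
Products, derivatives and compositions with smooth functions are tame. In Sections \ref{s3} and \ref{s4}, $O(h)$ stands for $h$ times a tame function of the unknowns, and similarly for other small factors.

A series $\sum f_n$ with $f_n\in h^n\Sc$ has a sum modulo negligible families. Indeed, keep $f_n$ only for $\eta\le\eta_n$, where $\eta_n$ is so small that the first $n$ seminorms of $f_n$ are at most $2^{-n}h^{n-1}$ there. Consequently, a map that gains a factor $h$ on differences has a fixed point modulo negligible families. Loss of derivatives plays no role in this argument.

\subsection{Blow-up coordinates}
Given a scalar $a\in\Sc$ with mean zero in $\theta$, put
\[
Z=\theta+a(t,Y,\theta),\qquad J=1+a_\theta .
\]
Suppose first that $J>0$. A function $f(t,Y,Z)$ can be represented by its pull-back $f^\flat=f(t,Y,\theta+a)$, or by its density $f^\sharp=Jf^\flat$. Let $P$ be the mean in $Z$, and let $\p_Z^{-1}g$ be the primitive of $(I-P)g$ with mean zero. For $\mu=t,Y_1,Y_2,Y_3$,
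\begin{equation}\label{rules}
(\p_Zf)^\sharp=\p_\theta f^\flat,\quad (\p_\mu f)^\sharp=J\p_\mu f^\flat-a_\mu\p_\theta f^\flat,\quad (fg)^\sharp=f^\flat g^\sharp,\quad Pg=\frac1{2\pi}\int g^\sharp\,d\theta .
\end{equation}
Also, $(\p_Z^{-1}g)^\flat$ is the $\theta$-primitive of $g^\sharp-JPg$ whose product with $J$ has mean zero.

None of these formulas divides by $J$, so we take them as definitions for arbitrary $a$. The usual operator identities, such as $\p_\mu\p_Z^{-1}=\p_Z^{-1}\p_\mu$, remain valid. Indeed, they are polynomial in $a$ and they hold for small $a$. The same applies, coefficient by coefficient, to power series in $h$.

Thus $\p_Z$, $\p_j$ and $L\p_t$ take $\flat$-forms to $\sharp$-forms, and $\p_Z^{-1}$ takes $\sharp$-forms to $\flat$-forms. All these operations are tame, jointly in $a$. Like $\p_Z^{-1}$, the operator
\[
K=\sum_{n\ge0}(-h^2\p_Z^{-1}\p_3)^n\p_Z^{-1},\qquad KD=DK=I-P,
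\]
takes $\sharp$-forms to $\flat$-forms. So $K\p_j=\p_jK$ acts tamely on both kinds of forms. We always give $V$ by $V^\flat$, and read \eqref{two} in $\sharp$-form. In particular $\mathcal N(V)=\mathcal Q(V,\p_ZV)+O(h)$.

We tie the coordinates to the wave by defining its amplitude $\sigma$ through $\sigma^\flat=a$. Then
\begin{equation}\label{gauge}
P\sigma=0,\qquad (\p_Z\sigma)^\sharp=a_\theta,\qquad (\p_\mu\sigma)^\sharp=a_\mu .
\end{equation}

\subsection{The mean field}
Let $\mathcal K=\{|x|\le1+C_0|t|\}$, where $C_0\ge2$ exceeds all propagation speeds near $\bar U$. This set contains $\{|Y|\le1\}$.

\begin{lem}\label{mean}
Let $f\in\Sc$ be independent of $\theta$. The $\theta$-independent solution of $\p_t\bar V+\eta^{-1}\mathcal L\bar V=f$, $\bar V|_{t=0}=0$, lies in $\Sc$. If $f$ is supported in $\mathcal K$, so is $\bar V$.
\end{lem}

\begin{proof}
In physical variables the equation is
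\[
\p_t\bar V+(I+b\Pi_u)A(\nabla)\bar V=f,
\]
and the last claim is finite speed of propagation. Since $\beta w=hL$, the derivatives defining $\Sc$ are equivalent to $w\p_y$, $L\p_z$ and $L\p_t$. Time derivatives can be recovered from the equation, because $L\le w$.

Take the Fourier transform in $z$, with dual variable $k$. Let $H^m_w$ be the Sobolev space in $y$ built from $w\p_y$. It suffices to find, for each $m$, an $m'$ such that
\begin{equation}\label{goal}
\|\bar V\|_{L^\infty H_w^m}\lesssim\langle Lk\rangle^{m'}\|f\|_{L^2H_w^{m'}}
\end{equation}
uniformly in $k$ and $\eta$. Commuting $w\p_y$ with the equation produces terms of size $\beta^2|k|$ at lower order, and of size $\beta^2/w=\Omega\beta\le1$ at top order. The energy estimate therefore gives
\begin{equation}\label{crude}
\|\bar V\|_{L^\infty H^m_w}\lesssim\langle\beta^2k\rangle^m\|f\|_{L^2H^m_w}.
\end{equation}
This proves \eqref{goal} if $\beta^2|k|\le1$, and also if $L|k|\ge h^{-1/4}$. In the remaining case,
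\[
w|k|\ge h^{-1},\qquad \beta w|k|\le h^{3/4}.
\]
Set $\mu^2=|k|w^2|\log\eta|$. Then $\mu^2\ge\eta$ and $\beta^2|k|\mu^2\lesssim h$.

Let $\pi$ be a smooth multiplier cutting off to $|\kappa|\le\kappa_0|k|$, with $\kappa_0$ small and fixed. Let $\Pi_0$ be the projection onto $\ker A(\kappa,k)$, and let $\mathbf 1$ be the indicator of $\{|y|\le2w\}$. For $|y|\le4w$ and $|t|\ge Cw$, the kernel of $e^{-tA(\nabla)}\pi(I-\Pi_0)$ is $O(|k|/|t|)$. This follows from Lemma \ref{slow} i), by stationary phase for $\pm\lambda$ and by one integration by parts for the other four eigenvalues. Together with unitarity, it gives
\[
\|\mathbf 1e^{-tA(\nabla)}\pi(I-\Pi_0)\mathbf 1\|_{L^2\to L^2}\lesssim\min(1,|k|w^2/|t|).
\]
The same bound holds with $\pi^2$ in place of $\pi$. Its integral over $|t|\le T$ is $\lesssim\mu^2$.

Let $\mathcal If$ solve $(\p_t+A(\nabla))\mathcal If=f$ with zero data at $t=0$, and put $\mathcal I'=\mathcal I\pi(I-\Pi_0)$. Young's inequality and the $TT^*$ argument give
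\begin{equation}\label{kato}
\|\mathbf 1\mathcal I'\mathbf 1\|_{L^2L^2\to L^2L^2}\lesssim\mu^2,\qquad
\|\mathbf 1\mathcal I'\|_{L^2L^2\to L^2L^2}+\|\mathcal I'\mathbf 1\|_{L^2L^2\to L^\infty L^2}\lesssim\mu .
\end{equation}
Define $f_0=f$ and $f_{n+1}=-b\Pi_uA(\nabla)\mathcal If_n$. Then $\sum_{j<n}\mathcal If_j$ solves our equation with source $f-f_n$. For $n\ge1$, $f_n$ is supported in $|y|\le2w$, and $\pi\Pi_0f_n=0$ by Lemma \ref{slow} i). Also $A(\nabla)\Pi_0=0$. Finally, $1-\pi$ gains any power of $h$ at the cost of derivatives, since $w|k|\ge h^{-1}$. Hence \eqref{kato} yields, for $n\ge1$,
\[
\|f_1\|\lesssim\beta^2|k|\mu\|f\|,\qquad \|f_{n+1}\|\lesssim\beta^2|k|\mu^2\|f_n\|,\qquad \|\mathcal If_n\|_{L^\infty H^m_w}\lesssim\mu\|f_n\| .
\]
The unlabelled norms are those of $L^2H_w^{m}$, with $m$ raised by a finite amount on each right side. So $\mathcal If_n$ is bounded by $h^n$ times a norm of $f$. For $n$ large, the solution with source $f_n$ is controlled by \eqref{crude}. This proves \eqref{goal}.
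\end{proof}

\section{Construction of the approximate solution}\label{s4}

Choose a radial $\chi_0\in C_c^\infty(\{|Y|<1\})$ with $0\le\chi_0\le1$ and $1-\chi_0\asymp\min(1,|Y|^4)$. Put $a_0=-\chi_0(Y)\sin\theta$. Then
\begin{equation}\label{J0}
1+\p_\theta a_0\asymp\min\big(1,\,|Y|^4+\operatorname{dist}(\theta,2\pi\mathbb Z)^2\big).
\end{equation}

\begin{prop}\label{approx}
There are $a,V^\flat\in\Sc$, supported in $\{|Y|\le1\}$ and in $\mathcal K$ respectively, such that
\begin{itemize}
\item[i)] the $\sharp$-forms of the left side of \eqref{two} and of $\nabla\cdot B$ are negligible;
\item[ii)] $a|_{t=0}=a_0$ and $V^\flat-ra\in h\Sc$;
\item[iii)] $J\ge|t|/32$ for all small $\eta$.
\end{itemize}
\end{prop}

\begin{proof}
{\bf Step 1.} \emph{Decomposition of waves.} On functions supported in $\{|Y|\le1\}$ with $PV=0$, we have $E_j=D\Theta_j$, where
\[
\Theta_1=Y_2+hK\p_1,\qquad \Theta_2=Y_1+hK\p_2 .
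\]
These operators commute with each other and with $D$. With $A'=A_1\Theta_1+A_2\Theta_2$, we get
\[
\mathcal L=D\big[(I+\beta^2(Y_1^2-Y_2^2)\Pi_u)(A_3+\beta A')-I\big].
\]
Let $\Pi$ be the orthogonal projection onto $r$. Let $\Lambda$ be the inverse of $A_3-I$ on $r^\perp$, with $\Lambda r=0$. By Lemma \ref{slow} i) and the perturbation formulas for a simple eigenvalue,
\[
\Pi A'\Pi=0,\qquad -\langle r,A'\Lambda A'r\rangle=\tfrac12(\Theta_1^2-\Theta_2^2).
\]
Put $\mathcal M=-\Lambda A'\Pi$, so that $\mathcal M^2=0$ and $\Pi\mathcal M=0$. The operator $\mathcal L'=(I-\beta\mathcal M)\mathcal L(I+\beta\mathcal M)$ satisfies
\begin{align*}
\mathcal L'(r\sigma)&=\beta^2D\big[(Y_1^2-Y_2^2)\Pi_ur-A'\Lambda A'r+O(\beta)\big]\sigma,\\
\mathcal L'W&=D\big[A_3-I+O(\beta)\big]W\qquad\text{for }W\perp r .
\end{align*}
Since $|\Pi_ur|^2=\frac12$, the $r$-component of the first line is, up to $O(\beta^3)$,
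\[
\tfrac12\beta^2D\,(Y_1^2-Y_2^2+\Theta_1^2-\Theta_2^2)\,\sigma=\eta\Omega\,\mathcal H\sigma,
\]
where
\[
\mathcal H=\mathcal R+\tfrac h2K(\p_1^2-\p_2^2),\qquad \mathcal R=Y_2\p_1-Y_1\p_2 .
\]

We now take
\[
V=\bar V+(I+\beta\mathcal M)\big(r\sigma+h^{-1}\beta^2(I-P)W\big).
\]
The unknowns are $a$, $W^\flat$ and $\bar V$. The first two are supported in $\{|Y|\le1\}$, and $W\perp r$. The mean field $\bar V$ is independent of $\theta$ and supported in $\mathcal K$. We have
\[
\mathcal N(V)=\mathcal Q(r\sigma+\bar V,r)\,\p_Z\sigma+O(h).
\]
The first term on the right is annihilated by $P$, and $(I-P)\mathcal N(V)$ vanishes for $|Y|>1$.

Split \eqref{two} into three parts: its mean, and the $r^\perp$- and $r$-components of $(I-\beta\mathcal M)(I-P)$ applied to it. To the second part apply $\eta h\beta^{-2}\Lambda K$, using $\eta\p_t=h^2L\p_t$ and $\eta\le\beta^2$. In the third part, the remainders from $\mathcal L'$ have size $\beta^3/(h\eta)=\Omega\beta/h^2\le h$. By \eqref{gauge}, the three parts become
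\begin{align}
\p_t\bar V+\eta^{-1}\mathcal L\bar V&=O(h),\label{e1}\\
W^\flat&=O(h),\label{e2}\\
\p_ta+\Omega(\mathcal H\sigma)^\sharp+(a+\nu(\bar V))\,a_\theta&=O(h),\label{e3}
\end{align}
where $\nu(\bar V)=\langle r,\mathcal Q(\bar V,r)\rangle$. The right side of \eqref{e2} lies in the range of $K$, so a solution has $PW=0$. Hence a solution of \eqref{e1}--\eqref{e3} modulo negligible families solves \eqref{two} in the same sense.

{\bf Step 2.} \emph{Removing the diffraction.} Let $\mathcal G=\frac h2K\p_1\p_2$. The commutator $[\mathcal G,\mathcal R]=\frac h2K(\p_1^2-\p_2^2)$ commutes with $\mathcal G$. Therefore, as power series in $h$,
\begin{equation}\label{conj}
e^{\mathcal G}\mathcal R=\mathcal He^{\mathcal G}.
\end{equation}
As in \eqref{gauge}, any variation of $\sigma$ has as its $\sharp$-form the corresponding variation of $a$. So the linear flow $\p_\tau\sigma=\mathcal G\sigma$ becomes
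\[
\p_\tau a=(\mathcal G\sigma)^\sharp=O(h).
\]
The Taylor series in $\tau$ of this flow is a power series in $h$ whose coefficients are tame and polynomial in $a$. It defines maps $\mathcal E_\tau(a)=a+O(h)$ for $|\tau|\le1$, with inverses $\mathcal E_{-\tau}$. They preserve supports in $Y$ and the condition of mean zero.

Put $a=\mathcal E_1(a')$. In these variables \eqref{conj} reads
\[
d\mathcal E_1(a')\,\mathcal Ra'=(\mathcal H\sigma)^\sharp .
\]
The linear map $d\mathcal E_1(a')=I+O(h)$ is inverted by a Neumann series. Thus \eqref{e3} is equivalent, modulo negligible families, to
\begin{equation}\label{e4}
\p_ta'+\Omega\mathcal Ra'+(a'+\nu(\bar V))\,a'_\theta=O(h).
\end{equation}

{\bf Step 3.} \emph{The fixed point.} Let $a^0$ solve $\p_ta^0+a^0a^0_\theta=0$ with $a^0|_{t=0}=a_0$. It is smooth for $|t|<1$, and $\mathcal Ra^0=0$. Write $a'=a^0+\zeta$.

Given $(\bar V,W^\flat,\zeta)\in h\Sc$, evaluate the right sides of \eqref{e1}, \eqref{e2} and \eqref{e4} on this triple. Define $\bar V^+$ by \eqref{e1} and Lemma \ref{mean}, and $W^+$ by \eqref{e2}. Define $\zeta^+$ by
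\[
\p_t\zeta^++\Omega\mathcal R\zeta^++\p_\theta(a^0\zeta^+)=-\zeta\zeta_\theta-\nu(\bar V^+)a'_\theta+O(h),\qquad \zeta^+|_{t=0}=\mathcal E_{-1}(a_0)-a_0 .
\]
In coordinates rotating with $\Omega\mathcal R$, the left side does not depend on $\eta$. Since also $\Omega L\le1$, this linear problem preserves each $h^n\Sc$. It preserves the support and mean conditions as well.

The map just defined sends $h\Sc$ to itself and gains a factor $h$ on differences. So it has a fixed point modulo negligible families. After a negligible change we may assume that $a|_{t=0}=a_0$ and $\bar V|_{t=0}=0$ exactly. This gives ii) and the first half of i).

{\bf Step 4.} \emph{The lower bound for $J$.} We first show that the flow $\mathcal E_\tau$ transports $J$. With $T_j=\p_Z^{-1}\p_j$, we have
\[
\mathcal G=\p_Z\,\mathfrak p(T_1,T_2,T_3),\qquad \mathfrak p(\xi)=\frac{h\,\xi_1\xi_2}{2(1+h^2\xi_3)} .
\]
If $Pf=0$, then \eqref{rules} gives $(\p_ZT_jf)^\sharp=-a_j(\p_Zf)^\sharp+J\p_jf^\flat$, where $a_j=\p_ja$. Iterate this and use $(\p_Z\sigma)^\sharp=J-1$. We obtain
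\[
(\mathcal G\sigma)^\sharp=-\mathfrak p(-\nabla_Ya)+Jg,\qquad g\in h\Sc .
\]
Differentiating in $\theta$, we find that along the flow, modulo negligible families,
\[
\p_\tau J=(\nabla\mathfrak p)(-\nabla_Ya)\cdot\nabla_YJ+gJ_\theta+g_\theta J .
\]
So at each fixed $t$ the functions $J$ and $J'=1+a'_\theta$ agree up to a diffeomorphism of $(Y,\theta)$, a factor $1+O(h)$ and a negligible error. In particular $J'\ge-C_nh^n$ at $t=0$, for every $n$.

By \eqref{e4},
\[
(\p_t+\Omega\mathcal R+a'\p_\theta)J'=-(J'-1)^2+O(h).
\]
The right side is at most $-\frac18$ wherever $J'\le\frac12$. Integrating backward gives $J'\ge|t|/8-C_nh^n$, and hence $J\ge|t|/10-C_nh^n$. Thus $J\ge|t|/20$ for $|t|\ge\eta^3$. For $|t|\le\eta^3$, compare $J$ with its linear interpolant between the times $-\eta^3$ and $0$. Since $J|_{t=0}\ge0$ and $|\p_t^2J|\lesssim\eta^{-2}$, we get $J\ge|t|/20-C\eta|t|$. This proves iii).

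{\bf Step 5.} \emph{Gauss's law.} Let $V_B$ be the magnetic part of $V$, and let $\rho$ be the magnetic part of the left side of \eqref{two}. Put $d=\beta E_1V_B^1+\beta E_2V_B^2+DV_B^3$, which represents $\Gamma\,\nabla\cdot B$. The form of the induction equation gives
\[
(\p_t-\eta^{-1}D)\,d=\beta E_1\rho^1+\beta E_2\rho^2+D\rho^3 .
\]
The mean $Pd$ vanishes at $t=0$, and its physical time derivative is negligible. So $Pd$ is negligible. Applying $\eta K^2$ to the identity shows that $Kd-h^2K(L\p_t)Kd$ has negligible $\flat$-form. By iteration, $(Kd)^\flat\in h^n\Sc$ for all $n$. Hence $d^\sharp=(DKd)^\sharp+JPd$ is negligible.
\end{proof}

\section{Proof of shock formation (Proposition \ref{core})}\label{s5}

In this section $O(\cdot)$ has its usual meaning. A family is \emph{negligible} if each of its derivatives is uniformly $O(\eta^n)$ for every $n$. A function is \emph{flat} at a point if its Taylor series there vanishes.

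We will use Borel's lemma with a parameter: negligible Taylor coefficients are those of a negligible smooth family. To see this, multiply the term of degree $m$ by a cutoff, independent of $\eta$, so narrow that the product has $C^{m-1}$ norm at most $2^{-m}\eta^m$.

\subsection{Return to physical variables}
For $q=(t,y,\theta)\in[-T,0]\times\R^2\times\R$, let $Z(q)$ solve $Z=\theta+a(t,y/w,h^2Z,\theta)$. Put
\[
\Psi(q)=t-\beta w\psi(y/w)+\eta Z,\qquad \hat U(q)=U_g(y)+\eta\Gamma^{-1}V^\flat(t,y/w,h^2Z,\theta).
\]
The approximate solution takes the value $\hat U(q)$ at the point $(t,y,z)$ with $z=\Psi(q)$. All derivatives of $\Psi$ and $\hat U$ are bounded by powers of $1/\eta$, and
\begin{equation}\label{first}
|\Psi_t|+|\Psi_y|+|\hat U_t|+|\hat U_y|\lesssim1,\qquad |\hat U_\theta|\lesssim\eta,\qquad \Psi_\theta=\frac{\eta J}{1-h^2\,\p_{Y_3}a}.
\end{equation}
At $t=0$, \eqref{J0} shows that $\Psi_\theta\gtrsim\eta h^8\min(1,|q|)^4$. Here we use that $|Y_3|=h^2|Z|\ge2h^2$ when $|\theta|\ge\pi$. Combining this with Proposition \ref{approx} iii) and the bound on $\Psi_{t\theta}$, we get
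\begin{equation}\label{lower}
\Psi_\theta\gtrsim\eta|t|,\qquad \Psi_\theta\ge\eta^C\min(1,|q|)^4,\qquad \Psi_\theta(0)=0 .
\end{equation}
By Proposition \ref{approx} ii), $\hat U_\theta(0)=-\eta\Gamma^{-1}(r+O(h))$. Also $\Psi_t(0)=1+O(h)$ and $\Psi_y(0)=O(h)$.

Let $\xi=(-\Psi_{y_1},-\Psi_{y_2},1)$, and let the index $j$ run over $1,2$. Multiplied by $\Psi_\theta$, the left side of \eqref{sys} and $\nabla\cdot B$ become
\[
F=(\mathsf A(\hat U,\xi)-\Psi_t)\hat U_\theta+\Psi_\theta\Big(\hat U_t+\sum_j\mathsf A_j(\hat U)\hat U_{y_j}\Big),\qquad
G=\xi\cdot B_\theta+\Psi_\theta\sum_jB^j_{y_j}.
\]
Both are negligible by Proposition \ref{approx} i).

\subsection{Correction at the singular point}

\begin{lem}\label{jet}
One can add to $\hat U$ and $\Psi$ negligible functions supported in $\{|q|\le\frac14\}$, leaving $\Psi|_{t=0}$ unchanged, so that $F$ and $G$ become flat at $q=0$.
\end{lem}

\begin{proof}
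Put
\[
N=\sum_{i=1}^3\xi_i\Big(B^i_t+\sum_j(B^iu^j-u^iB^j)_{y_j}\Big)+\Psi_t\sum_jB^j_{y_j},
\]
and let $F_B$ be the magnetic part of $F$. For arbitrary $\hat U$ and $\Psi$ we have
\begin{equation}\label{ident}
\xi\cdot F_B+\Psi_tG=\Psi_\theta N,\qquad N_\theta=G_t-\sum_j(F_B^j)_{y_j}.
\end{equation}
The first identity follows from the antisymmetry of $B^iu^j-u^iB^j$. The second is the divergence of the induction equation, written in the coordinates $q$.

By \eqref{ident} and \eqref{lower}, $N$ is negligible on $\theta=1$ and $N_\theta$ is negligible. So $N$ is negligible near $q=0$. It suffices to make $F$ and $N|_{\theta=0}$ flat. Indeed, suppose this is done and $N=O(|q|^n)$. Since $\Psi_\theta(0)=0\ne\Psi_t(0)$, \eqref{ident} gives $G=O(|q|^{n+1})$, then $N_\theta=O(|q|^n)$, and then $N=O(|q|^{n+1})$. So $N$ and $G$ are flat.

We correct the Taylor series degree by degree. The matrix $\mathsf A^0=\mathsf A(\hat U(0),\xi(0))$ is close to $A_3$, so it has a simple eigenvalue close to $1$. The vector $F(0)=(\mathsf A^0-\Psi_t(0))\hat U_\theta(0)$ is negligible, and $\hat U_\theta(0)/\eta$ is close to a nonzero multiple of $r$. Hence negligible changes of $\Psi_t(0)$ and $\hat U_\theta(0)$ turn them into an exact eigenvalue and eigenvector. A negligible change of $B^3_t(0)$ then gives $N(0)=0$, and does not affect $F(0)$.

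Let $m\ge2$, and suppose that $F$ and $N|_{\theta=0}$ have no terms of degree below $m-1$. Add homogeneous polynomials $\dot U$, $\dot\Psi$ of degree $m$. Since $\Psi_\theta(0)=0$, the part of $F$ of degree $m-1$ changes by
\[
(\mathsf A^0-\Psi_t)\dot U_\theta-\Big(\dot\Psi_t+\sum_j\dot\Psi_{y_j}\mathsf A_j\Big)\hat U_\theta+\dot\Psi_\theta\Big(\hat U_t+\sum_j\mathsf A_j\hat U_{y_j}\Big),
\]
with all coefficients evaluated at $q=0$. We want this to cancel the existing part.

Apply the left eigenvector of $\mathsf A^0$. This gives a scalar first order equation for $\dot\Psi$ with constant coefficients, and the coefficient of $\dot\Psi_t$ has size $\eta$. It has a homogeneous polynomial solution with $\dot\Psi|_{t=0}=0$. What is left of the equation lies in the range of $\mathsf A^0-\Psi_t(0)$, so we can solve for $\dot U_\theta$ and integrate from $\theta=0$.

Finally, add to $B^3$ a homogeneous polynomial $\dot B(t,y)$ of degree $m$. This does not change $F$ in degree $m-1$. It changes $N|_{\theta=0}$ in that degree by $\dot B_t+\sum_ju^j(0)\dot B_{y_j}$, so we can cancel that part too.

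Each step loses only a power of $\eta$, so all the new coefficients are negligible. Borel's lemma completes the proof.
\end{proof}

The change in $\Psi_\theta$ is $O(\eta^n|t|)$ for every $n$. So \eqref{lower} and the inequalities in \eqref{first} persist. The map $q\mapsto(t,y,\Psi)$ is a homeomorphism, and a diffeomorphism away from $q=0$. Define $U^1$ by $U^1(t,y,\Psi(q))=\hat U(q)$.

Outside a fixed ball, $U^1=U_g$. There we cut off $S-\bar S$ by a fixed function of $x$, which keeps the solution static. Now $U^1-\bar U$ is supported in a fixed ball. By \eqref{first} and \eqref{lower},
\begin{equation}\label{U1}
|\nabla_{t,x}U^1|\le\frac C{|t|},\qquad |\p^\alpha_{t,x}U^1|\le C_\alpha\big(\eta\min(1,|t|+|x|)\big)^{-C_\alpha},
\end{equation}
with constants independent of $\eta$. By Lemma \ref{jet} and \eqref{lower}, the physical errors $F/\Psi_\theta$ and $G/\Psi_\theta$ extend smoothly to $[-T,0]\times\R^3$. They are negligible, and flat at the origin.

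\subsection{Correction at the blow-up time}
Add $u\,\nabla\cdot B$ to the induction equation in \eqref{sys}, and call the resulting left side $\mathsf P(U)$. The system $\mathsf P(U)=0$ is symmetrizable hyperbolic. Along its solutions, $\varrho^{-1}\nabla\cdot B$ is constant on particle paths. The error $\mathsf P(U^1)$ is still smooth, negligible and flat at the origin.

Let $\mathscr F$ consist of the negligible families of functions of $x$ that are flat at $0$ and supported in a fixed large ball. Their derivatives are $O(\eta^n|x|^n)$ for all $n$. By \eqref{U1}, $\mathscr F$ is stable under multiplication by any derivative of $U^1$ at $t=0$.

The function $g=\nabla\cdot B^1|_{t=0}$ lies in $\mathscr F$ and has integral zero. Let $\chi_1$ be a cutoff equal to $1$ near $x=0$. The vector field with $z$-component $-\chi_1\int_0^zg\,dz'$ and no other component lies in $\mathscr F$, and its divergence is $-g$ near $0$. The remaining divergence has integral zero and is supported in a fixed annulus. We remove it with Bogovski\u{\i}'s right inverse of the divergence \cite{Bog}, which preserves $C_c^\infty$ of the annulus and is bounded in every $H^m$ norm. This gives a purely magnetic $V_0\in\mathscr F$ such that the magnetic field of $U^1|_{t=0}+V_0$ is divergence free.

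Now require that $\mathsf P(U^1+\sum_it^iV_i/i!)$ vanish to all orders in $t$ at $t=0$, for $x\ne0$. This determines $V_{i+1}$ recursively. It is the sum of $-\p_t^i\mathsf P(U^1)|_{t=0}$ and of terms that each contain one of $V_0,\dots,V_i$, or a derivative of one, as a factor. So every $V_i$ lies in $\mathscr F$.

Summing the series by Borel's lemma, we obtain $U^2$ such that $U^2-U^1$ is smooth, negligible and flat at the origin. The error $f=\mathsf P(U^2)$ is smooth, negligible and flat on $t=0$. Thus
\begin{equation}\label{flat}
\|f(t)\|_{H^m}\le C_{m,n}(\eta|t|)^n\qquad\text{for all }m,n .
\end{equation}

\subsection{The exact solution}
Take $t_i\uparrow0$, and solve $\mathsf P(U^2+\Xi)=0$ backward from $\Xi(t_i)=0$. Let $e_m$ be the $H^m$ norm of $\Xi$, weighted by the symmetrizer, and put $e_{-1}=0$. As long as $\|\Xi\|_{H^3}\le\eta$, the energy estimate gives
\begin{equation}\label{energy}
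\Big|\frac{de_m}{dt}\Big|\le\frac{C_m}{|t|}e_m+C_m(\eta|t|)^{-C_m}e_{m-1}+C_m\|f\|_{H^m}.
\end{equation}
To check this, differentiate the equation $m$ times and consider a commutator term. If at most one derivative falls on the factors $U^2$, Moser's inequalities and \eqref{U1} bound the term by $C_me_m/|t|$. Otherwise the factors $\Xi$ carry at most $m-1$ derivatives in total, and we use the second bound in \eqref{U1}.

Gr\"onwall's inequality between times $t<t'<0$ loses only the factor $|t/t'|^{C_m}$. By \eqref{flat} and induction on $m$,
\[
e_m(t)\le C_{m,n}(\eta|t|)^n\qquad\text{for all }m,n,
\]
uniformly in $i$. For small $\eta$ this improves the assumption on $\|\Xi\|_{H^3}$, so $\Xi$ exists down to $t=-T$. A subsequence converges as $i\to\infty$. The limit $\Xi$ is smooth, negligible and flat on $t=0$. By finite speed of propagation it is supported in a fixed ball.

Let $U=U^2+\Xi$. Its magnetic divergence is continuous up to $t=0$ and vanishes there. By transport it vanishes identically. So $U$ solves \eqref{MHD}, and $U-U^1$ is smooth and negligible on $[-T,0]\times\R^3$.

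\subsection{Blow-up and size of the data}
Property i) and the upper bound in ii) follow from the construction and \eqref{U1}. Fix $\eta$. We have $\p_zU^1=\hat U_\theta/\Psi_\theta$. By Lemma \ref{slow} ii), the $\theta$-derivatives of $\varrho$, $u$ and $B$ are nonzero near $q=0$. Since $\Psi_\theta(t,0,0)\lesssim|t|$, the lower bound in ii) follows.

At $t=0$, \eqref{J0} gives $\Psi_\theta\lesssim\theta^2+|y|^4$ near $q=0$. Hence, for some $\epsilon>0$,
\[
\int_{\mathcal O}|\p_z\varrho|^2\,dx\gtrsim\int_{|y|,|\theta|<\epsilon}\frac{dy\,d\theta}{\theta^2+|y|^4}-C=\infty .
\]
The same holds for $u$ and $B$. This is iii).

At $t=-T$ we have $J\ge\frac1{64}$. So all derivatives of $V(-T,Y,Z)$ are bounded in $L^2_YL^\infty_Z$. Each physical derivative costs at most $1/\eta$, and $dx=w^2L\,dY$. The pulse therefore has $H^m$ norm $O(\eta^{1-m}wL^{1/2})$ for each integer $m\ge0$. The truncated guide has $H^m$ norm $O(\beta^2w^{1-m})$. All other corrections are negligible. By interpolation and \eqref{small},
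\[
\|U(-T)-\bar U\|_{H^s}\lesssim\eta^{1-s}wL^{1/2}+\beta^2w^{1-s}\longrightarrow0 .
\]
This proves Proposition \ref{core}.\qed

\section{Proof of ill-posedness}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $2\le s<s_*$. We first make the datum constant near $x_0$. Let $\chi_\epsilon$ be a cutoff at scale $\epsilon$, equal to $1$ near $x_0$. From each of $p$, $u$ and $S$ subtract $\chi_\epsilon$ times its deviation from the value at $x_0$. By Poincar\'e's formula, $B_0-B_0(x_0)=\rot\mathbf a$ with $\mathbf a$ smooth and $\mathbf a=O(|x-x_0|^2)$. Subtract $\rot(\chi_\epsilon\mathbf a)$ from $B_0$. These changes are $O(\epsilon^{5/2-s})$ in $H^s$. If $B_0(x_0)=0$, also add a small multiple of $\rot(\chi_\epsilon\,e\times(x-x_0))$, where $e$ is a unit vector.

We obtain an admissible datum within $\varepsilon/2$ of $U_0$ in $H^s$. It agrees with $U_0$ outside a compact subset of $\{|x-x_0|<\varepsilon\}$. Near $x_0$ it equals a constant state $\bar U$ with $\bar B\neq0$. Its solution $U'$ is smooth for a short time, and equals $\bar U$ on a small cylinder $[0,T_1]\times\{|x-x_0|\le r_1\}$, where $T_1,r_1<\varepsilon$.

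The system is invariant under translations, Galilean transformations and dilations of $(t,x)$. So Proposition \ref{core} provides solutions $U^\eta$ on a fixed interval $[0,T^*]$, with $T^*<T_1$, such that $U^\eta-\bar U$ is supported in $\{|x-x_0|\le r_1/2\}$. They satisfy i)--iii), and $\|U^\eta(0)-\bar U\|_{H^s}\to0$. For small $\eta$, $U'+(U^\eta-\bar U)$ is the required solution.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zero}]
By \cite[Theorem 1.1]{Luo}, there are $t_1\le\varepsilon$ and a smooth Sobolev solution $v$ of the incompressible Euler equations on $[0,t_1]$ with $v(0)\in C_c^\infty$, $\|v(0)\|_{H^s}\le\varepsilon$ and $\|v(t_1)\|_{\dot H^s}\ge2/\varepsilon$.

Consider the isentropic Euler equations with pressure $M^{-2}e^{\bar S}\varrho^\gamma$ and data $(\bar\varrho,v(0))$. By the incompressible limit for well-prepared data \cite{KM}, for small $M$ they have a smooth solution $(\varrho^M,v^M)$ on $[0,t_1]$, and $v^M(t_1)\to v(t_1)$ in $H^3$ as $M\to0$.

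Let $l\to0$ and $M=l^{s-3/2}$. Then
\[
(\varrho,u)(t,x)=(\varrho^M,Mv^M)(Mt/l,\,x/l),\qquad B=0,\qquad S=\bar S
\]
solves \eqref{MHD}. This rescaling preserves the $\dot H^s$ norm of the velocity and decreases its $H^s$ norm. It maps $t_1$ to $t^*=l^{5/2-s}t_1\le\varepsilon$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Alinhac} S. Alinhac, \emph{Explosion g\'eom\'etrique pour des syst\`emes quasi-lin\'eaires}, Amer. J. Math. 117 (1995).
\bibitem{ACY} X. An, H. Chen, S. Yin, \emph{Low regularity ill-posedness and shock formation for 3D ideal compressible MHD}, arXiv:2110.10647.
\bibitem{ACY2} X. An, H. Chen, S. Yin, \emph{The Cauchy problems for the 2D compressible Euler equations and ideal MHD system are ill-posed in $H^{7/4}(\R^2)$}, arXiv:2206.14003.
\bibitem{Bog} M. E. Bogovski\u{\i}, \emph{Solution of the first boundary value problem for the equation of continuity of an incompressible medium}, Soviet Math. Dokl. 20 (1979).
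\bibitem{BL} J. Bourgain, D. Li, \emph{Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces}, Invent. Math. 201 (2015).
\bibitem{Chr} D. Christodoulou, \emph{The formation of shocks in 3-dimensional fluids}, EMS, 2007.
\bibitem{DY} M. Dai, X. Yang, \emph{Finite-time blowup for 3D ideal magnetohydrodynamics system}, arXiv:2612.33520.
\bibitem{DLMS} M. Disconzi, C. Luo, G. Mazzone, J. Speck, \emph{Rough sound waves in 3D compressible Euler flow with vorticity}, Selecta Math. 28 (2022).
\bibitem{Giardi} M. Giardi, \emph{Ideal MHD below the classical well-posedness threshold}, arXiv:2609.01093.
\bibitem{Gues} O. Gu\`es, \emph{D\'eveloppement asymptotique de solutions exactes de syst\`emes hyperboliques quasilin\'eaires}, Asymptotic Anal. 6 (1993).
\bibitem{HK} J. Hunter, J. Keller, \emph{Weakly nonlinear high frequency waves}, Comm. Pure Appl. Math. 36 (1983).
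\bibitem{Kato} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. 162 (1966).
\bibitem{KM} S. Klainerman, A. Majda, \emph{Compressible and incompressible fluids}, Comm. Pure Appl. Math. 35 (1982).
\bibitem{Lindblad} H. Lindblad, \emph{Counterexamples to local existence for quasilinear wave equations}, Math. Res. Lett. 5 (1998).
\bibitem{Luo} X. Luo, \emph{Illposedness of incompressible fluids in supercritical Sobolev spaces}, arXiv:2404.07813.
\bibitem{Majda} A. Majda, \emph{Compressible fluid flow and systems of conservation laws in several space variables}, Springer, 1984.
\bibitem{Merle} F. Merle, \emph{Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity}, Comm. Math. Phys. 129 (1990).
\bibitem{SS} H. Smith, C. Sogge, \emph{On Strichartz and eigenfunction estimates for low regularity metrics}, Math. Res. Lett. 1 (1994).
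\bibitem{ST2} H. Smith, D. Tataru, \emph{Sharp counterexamples for Strichartz estimates for low regularity metrics}, Math. Res. Lett. 9 (2002).
\bibitem{ST} H. Smith, D. Tataru, \emph{Sharp local well-posedness results for the nonlinear wave equation}, Ann. of Math. 162 (2005).
\bibitem{Speck} J. Speck, \emph{Shock formation for 2D quasilinear wave systems featuring multiple speeds}, arXiv:1701.06728.
\bibitem{Tataru} D. Tataru, \emph{Strichartz estimates for second order hyperbolic operators with nonsmooth coefficients III}, J. Amer. Math. Soc. 15 (2002).
\bibitem{WYY} Z. Wan, W. Ye, Z. Yin, \emph{Strong ill-posedness for the MHD system in the supercritical regime: inviscid and viscous}, arXiv:2608.02330.
\bibitem{Wang} Q. Wang, \emph{Rough solutions of the 3-D compressible Euler equations}, arXiv:1911.05038.
\bibitem{Zhang} H. Zhang, \emph{Low regularity solutions for the Cauchy problem of the ideal incompressible magnetohydrodynamics equations}, arXiv:2407.20531.
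\end{thebibliography}
\end{document}
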